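\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\frg{\mathfrak g}
\newcommand\frh{\mathfrak h}
\newcommand\frk{\mathfrak k}
\newcommand\frn{\mathfrak n}
\newcommand\frs{\mathfrak s}
\newcommand\fru{\mathfrak u}
\newcommand\cG{\mathcal G}
\newcommand\cS{\mathcal S}
\newcommand\Aa{\mathbb A}
\newcommand\Qq{\mathbb Q}
\newcommand\Zz{\mathbb Z}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Exmp}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\title{Prehomogeneous ideals for Borel subgroups of classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
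\maketitle

\begin{abstract}
Consider a Borel subgroup $B$ of $\GL_n(k)$, with $k$ algebraically closed, and the Lie algebra $\fru$ of its unipotent radical. To every ideal $\frn\subseteq\fru$ we attach a graph, by a sorting rule that uses only the shape of $\frn$. We prove that the minimal codimension of a $B$--orbit in $\frn$ is the first Betti number of this graph. In particular there is a dense orbit exactly when the graph is a forest, and we then write down a representative. This solves a classification problem of Goodwin and Hille, who treated the ideals containing $[\fru,\fru]$. We also determine the minimal codimension for all ideals in the symplectic and orthogonal cases, in characteristic different from $2$.

The proofs replace a general element of $\frn$ by a gallery of lattice chains over $k((t))$, whose stabilizer can be followed one step at a time.
\end{abstract}

\section{Introduction}

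We work over an algebraically closed field $k$. Let $B$ be a Borel subgroup of a reductive group $G$, let $U$ be its unipotent radical and put $\fru=\Lie U$. By an \emph{ideal} we mean a $B$--submodule $\frn$ of $\fru$. It is \emph{prehomogeneous} if it contains a dense $B$--orbit. This holds for $\fru$ itself, but it can fail for smaller ideals. We write $\cd(B;\frn)$ for the minimal codimension of a $B$--orbit in $\frn$, and use the same notation for other actions.

For $G=\GL_n(k)$, Goodwin and Hille \cite{GH} computed $\cd(B;\frn)$ when $\frn$ contains $\fru'=[\fru,\fru]$, and left the classification of all prehomogeneous ideals as an open problem. Here we compute $\cd(B;\frn)$ with no hypothesis on $\frn$, first for $\GL_n(k)$ and then for the other classical groups.

Our main result is stated in terms of a graph $\Gamma(\frn)$. Let $B\subseteq\GL_n(k)$ be the stabilizer of the standard flag $V_j=\langle e_1,\dots,e_j\rangle$ in $V=k^n$. The ideals are the spaces
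$$
\frn_h=\{x\mid xV_j\subseteq V_{h(j)}\text{ for } j=1,\dots,n\},
$$
where $h$ is nondecreasing and $0\le h(j)<j$. Put $c_j=j-h(j)$ and $N=\max_j c_j$. Call $j$ a \emph{record} if $c_j>c_{j'}$ for all $j'<j$. The \emph{word} of $\frn=\frn_h$ is obtained by writing down, for each column $j$ that is not a record and in increasing order of $j$, the $N-c_j$ \emph{letters}
\begin{equation}\label{eqletters}
h(j)+N-1,\ h(j)+N-2,\ \dots,\ j+1,\ j .
\end{equation}
For a letter $i$, let $s_i$ be the permutation of $\Zz$ that exchanges $l$ and $l+1$ for all $l\equiv i \pmod N$. (If $N=1$, there are no letters.)

Start with the identity permutation $w$ of $\Zz$ and with the vertex set $\Zz/N\Zz$. Read the word from left to right, and at a letter $i$ do the following.
\begin{itemize}
\item If $w(i)<w(i+1)$, call the letter \emph{inert} and replace $w$ by $ws_i$.
\item If $w(i)>w(i+1)$, call the letter \emph{ramified}, keep $w$, and draw an edge between the residues of $w(i)$ and $w(i+1)$.
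\end{itemize}
The result is $\Gamma(\frn)$. It may have multiple edges, and a double edge counts as a cycle.

\begin{Thm}\label{main}
Let $\frn$ be any ideal for the Borel subgroup $B$ of $\GL_n(k)$. Suppose that $\Gamma(\frn)$ has $e$ edges and $\kappa$ connected components. Then:\\
{\em (1)} $\frn$ is prehomogeneous if and only if $\Gamma(\frn)$ is a forest.\\
{\em (2)} $\cd(B;\frn)=e-N+\kappa$ and $\cd(U;\frn)=n-N+e$.
\end{Thm}

The theorem of \cite{GH} is the case $N\le2$, see Example \ref{exGH}. Proposition \ref{proprep} gives a normal form for general elements of $\frn$, and a representative of the dense orbit when there is one.

For a symplectic or orthogonal group the word is formed from one half of the columns, and a different rule decides which letters are ramified. The rule is given in Definition \ref{defrule}, and again it involves only the shape of $\frn$. It produces a graph on $\Zz/N\Zz$ and a subspace $E\subseteq\Qq^{\Zz/N\Zz}$. An edge joining $p$ and $q$ defines, up to sign, the linear form $z_p-z_q$ on $E$.

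\begin{Thm}\label{mainclassical}
Suppose that $\operatorname{char}k\ne2$, that $G$ is a symplectic or orthogonal group, and that $\frn$ is any ideal. Let $e$ be the number of edges of the associated graph and $\rho$ the rank of their linear forms on $E$. Then:\\
{\em (1)} $\frn$ is prehomogeneous if and only if these $e$ forms are linearly independent.\\
{\em (2)} $\cd(B;\frn)=e-\rho$ and $\cd(U;\frn)=\rk G-\dim E+e$.
\end{Thm}

Goodwin \cite{Galg} found the prehomogeneous ideals by computer for all groups of semisimple rank at most $8$, in zero or good characteristic. This covers the exceptional types. Together with the two theorems, it determines the prehomogeneous ideals for every reductive group in zero or good characteristic. We do not treat symplectic and orthogonal groups in characteristic $2$, or parabolic subgroups other than $B$.

For the proofs we regard $V$, with $t$ acting as $x\in\frn$, as a quotient of two lattices in $k((t))^N$. This device goes back to Lusztig \cite{Lu}. The flag lifts to a chain of lattices, and we show that a general chain is the same thing as a general gallery whose type is the word of $\frn$. For $\GL_n(k)$ the rule above computes the Demazure product of this word. The resulting count is an affine version of Anderson's criterion for a dense orbit in a Bott--Samelson variety \cite[\S6]{An}; see also Escobar \cite{Es}. For the other groups we use a division into cases modelled on the work of Richardson and Springer on symmetric varieties \cite{RS}. There the unipotent part of the stabilizer is not determined by the two ends of the gallery, and the main task is to control the additional equations.

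\medskip

Several other families of ideals have been studied. Goodwin and R\"ohrle \cite{GR} dealt with the descending central series of $\fru$ for classical groups. For the nilradical of a parabolic subalgebra of $\mathfrak{gl}_n$ in characteristic $0$, Sevostyanova described the general $U$--orbits \cite{S1}, proving a conjecture made with Panov \cite{PS}, and then the field of $B$--invariants \cite{S2}. Proposition \ref{proprep} gives a normal form of the same kind for an arbitrary ideal. Invariants of parabolic nilradicals in the other classical types are studied in \cite{S3}.

There are also algorithms that examine one module at a time through a series of quotients. They are due to B\"urgstein and Hesselink \cite{BH}, to Goodwin \cite{Galg}, and recently, for any representation of a connected solvable group, to Lapid \cite{La}. In Lapid's procedure successive orbit or rank tests select a set of weights, and there is a dense orbit when these weights are independent. In his application to quivers this is a forest condition. So the form of the criterion in Theorem \ref{main}(1) is to be expected. What we add is a description of the graph for all $n$ and all $\frn$, with no rank tests, and the exact codimension when the criterion fails. The terms inert and ramified are adapted from the analogous dichotomy in \cite{Gconj}.

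\medskip

Section \ref{sectprelim} contains the remaining definitions and some examples. In Section \ref{sectchains} we pass from $\frn$ to chains of lattices, and in Section \ref{sectgalleries} from chains to galleries. Theorem \ref{main} is proved in Section \ref{sectGL}, and representatives are constructed in Section \ref{sectrep}. Section \ref{sectclassical} proves Theorem \ref{mainclassical}.

\subsection*{Basic notation and references}
We put $R=k[[t]]$ and $K=k((t))$. A \emph{lattice} in a finite dimensional $K$--space is the $R$--span of a basis. Congruences between integers are modulo $N$. We write $\frg=\Lie G$, and $e_{ij}$ for the matrix unit in row $i$ and column $j$. The proofs use only basic facts on algebraic groups, for which see \cite{Bo}.

\section{Preliminary definitions}\label{sectprelim}

We speak of the \emph{linear case} if $G=\GL(V)$. In the \emph{isometry case}, $\operatorname{char}k\neq2$ and $G$ is the isometry group of a form on $V$ with $(v,u)=\varepsilon(u,v)$, where $\varepsilon=\pm1$, and with $(e_i,e_j)\ne0$ exactly when $i+j=n+1$. In both cases $B$ is the stabilizer in $G$ of the standard flag. For odd orthogonal groups this includes the scalar $-1$, which does not affect the orbits.

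In the isometry case, index the positive roots by the positions $(i,j)$ with $i<j$ and $i+j\le n+1$, omitting the antidiagonal if $\varepsilon=1$. The positions of an ideal $\frn$ are closed under moving up or to the right within this region. (In type $D$ we may first have to conjugate $\frn$ by the isometry exchanging $e_{n/2}$ and $e_{n/2+1}$, which normalizes $B$.) Hence $\frn=\frg\cap\frn_h$ for some $h$ such that $\{(i,j)\mid i\le h(j)\}$ is symmetric about the antidiagonal. Fix such an $h$. Let $b$ be the largest $j$ with $h(j)\le n-j$, and put $a=n-b$, so that $a\le b$. In the linear case put $a=b=0$.

In the isometry case an element of $\frg$ is determined by its entries on and below the antidiagonal. So in all cases $h(j)\ge a$ for $j>b$, and
\begin{equation}\label{eqideal}
\frn=\{x\in\frg\mid xV_b\subseteq V_a,\ \ xV_j\subseteq V_{h(j)}\text{ for }j>b\}.
\end{equation}
Put $c_j=j-h(j)$ and $r_j=\max\{b-a,c_{b+1},\dots,c_j\}$ for $b\le j\le n$. Call $j>b$ a \emph{record} if $r_j>r_{j-1}$. Since $h$ is nondecreasing, a record satisfies $c_j=r_j=r_{j-1}+1$. Put $N=r_n$, except that $N=r_n+1$ if $G$ is orthogonal and $n-r_n$ is odd. By \eqref{eqideal}, and because elements of an orthogonal Lie algebra have even rank,
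\begin{equation}\label{eqker}
\dim\ker x\ge N\quad\text{for all }x\in\frn.
\end{equation}
The \emph{word} $(i_1,\dots,i_\ell)$ consists of the letters \eqref{eqletters} of the columns $j>b$ that are not records. In the linear case this agrees with the introduction, and we put $E=\Qq^{\Zz/N\Zz}$.

The rule for the isometry case uses involutions $l\mapsto l^*$ of $\Zz$ without fixed points, such that $(l+N)^*=l^*-N$. We call $l$ a \emph{right end} if $l^*<l$, and a \emph{left end} otherwise. The \emph{initial involution} is determined by
$$
\begin{array}{c|c|c}
 & a<l\le b & b<l\le a+N\\ \hline
\varepsilon=-1 & l^*=n+1-l & l^*=l-N\\
\varepsilon=1 & l^*=n+1+N-l & b+1\leftrightarrow b+2,\ \ b+3\leftrightarrow b+4,\ \dots
\end{array}
$$
Using the initial involution, put $E=\{z\in\Qq^{\Zz/N\Zz}\mid z_l+z_{l^*}=0\text{ for all }l\}$.

\begin{Defn}\label{defrule}
We read the word while updating an involution $*$ and a collection $\cS$ of nonempty sets of right ends. At the start $*$ is the initial involution and $\cS$ is empty. Let $i$ be the next letter. If $i^*\equiv i+1$, then $(i+1)^*=i^*-1$, and we add a multiple of $N$ to $i$ so that $i^*$ equals $i+1-N$ or $i+1$. Now exactly one of the following applies.
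\begin{enumerate}
\item[(a)] $i^*>(i+1)^*$ and $i^*\not\equiv i+1$. The letter is inert. Replace $*$ by $s_i\circ *\circ s_i$, and each $S\in\cS$ by $s_i(S)$.
\item[(b)] $i^*<(i+1)^*$. The letter is ramified and $*$ is kept. Define a partial map $\sigma$ by $\sigma(l)=l+1$ and $\sigma((l+1)^*)=l^*$ for all $l\equiv i$. Whenever $m\in S\in\cS$ and $\sigma(m)$ is a right end, add $\sigma(m)$ to $S$. Repeat until nothing changes.
\item[(c)] $i^*=i+1-N$. The letter is ramified. Replace $*$ by $*\circ s_i$. If some $S\in\cS$ contains $i$, add $i+1$ to it.
\item[(d)] $i^*=i+1$. The involution is kept. If $\{i+1\}\in\cS$, the letter is ramified and $\cS$ is kept. Otherwise the letter is inert; remove $i+1$ from any member of $\cS$ that contains it, and add the new member $\{i+1\}$.
\end{enumerate}
The graph is then built as before. Start with $w=1$, replace $w$ by $ws_i$ at an inert letter $i$, and join the residues of $w(i)$ and $w(i+1)$ at a ramified letter $i$.
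\end{Defn}

We show in Section \ref{sectclassical} that the members of $\cS$ are disjoint and have at most $N$ elements in total. In particular the repetition in (b) stops.

\begin{Exmp}\label{exGH}
Let $G=\GL_n(k)$ and $\fru'\subseteq\frn\subsetneq\fru$, so that $N=2$. If $j_0<\dots<j_r$ are the indices $j$ with $e_{j,j+1}\in\frn$, then the word is $(j_0+1,\dots,j_r+1)$. The permutations $s_0$ and $s_1$ generate an infinite dihedral group, so a letter is ramified exactly when it has the same parity as its predecessor. Thus $e$ is the number of even differences $j_p-j_{p-1}$, and Theorem \ref{main} gives $\cd(B;\frn)=\max\{0,e-1\}$. This is \cite[Thm.\ 1.1]{GH}.
\end{Exmp}

\begin{Exmp}\label{exnine}
Let $G=\GL_9(k)$ and $h=(0,0,0,2,3,3,6,6,7)$. Then $N=3$ and the word is $(4,5,8,7,8,9)$. The two letters $8$ are ramified and give the edges $\{0,1\}$ and $\{2,1\}$, so there is a dense orbit. If we change $h(4)$ to $3$, the word becomes $(5,4,5,8,7,8,9)$. The graph is then connected with three edges, so $\cd(B;\frn)=1$.
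\end{Exmp}

\begin{Exmp}
Let $G=\mathrm O_7(k)$ and $h=(0,0,2,2,2,5,5)$. Then $a=2$, $b=5$, $N=3$ and $\dim E=1$. The word is $(7,6,7)$, and its letters fall under (a), (c) and (b). We get $e=2$ and $\rho=1$, so $\cd(B;\frn)=1$.
\end{Exmp}

\section{$B$--orbits and chains of lattices}\label{sectchains}

Let $W=K^N$. A \emph{chamber} is a sequence $C=(C_l)_{l\in\Zz}$ of lattices in $W$ such that $C_{l-1}$ has codimension one in $C_l$ and $tC_l=C_{l-N}$. A \emph{frame} of $C$ is a family $v_l\in C_l\setminus C_{l-1}$ with $tv_l=v_{l-N}$. Then $C_l$ consists of the possibly infinite sums $\sum_{m\le l}\lambda_mv_m$ with $\lambda_m\in k$. Whenever we change a vector of a frame, we change its multiples by powers of $t$ accordingly. Fix a chamber $D$ with a frame $(u_l)$.

In the linear case let $\cG=\GL_K(W)$ and $\frk=\operatorname{End}_K(W)$.

In the isometry case let $f\mapsto\bar f$ be the automorphism $t\mapsto-t$ of $K$. By a \emph{hermitian form} we mean a $K$--valued form $\Phi$, linear in the first variable, with $\Phi(v,u)=-\varepsilon\overline{\Phi(u,v)}$. Give $W$ the hermitian form whose Gram matrix in the basis $u_{b-N+1},\dots,u_b$ is $J_0\oplus t^{-1}J_1$. Here $J_1$ is the Gram matrix of $e_{a+1},\dots,e_b$. The matrix $J_0$ has size $N-b+a$; it is the identity if $\varepsilon=-1$, and a direct sum of blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ if $\varepsilon=1$. Let $(u,v)$ be the coefficient of $t^{-1}$ in $\Phi(u,v)$. This $k$--bilinear form satisfies $(v,u)=\varepsilon(u,v)$ and $(tu,v)=-(u,tv)$. The orthogonal space of a lattice $L$ is $L^\perp=\{u\mid\Phi(u,L)\subseteq R\}$, and $D_j^\perp=D_{n-j}$ for $a\le j\le b$. Let $\cG$ be the isometry group of $\Phi$, and $\frk$ the space of skew-adjoint $K$--linear maps.

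In both cases let $P$ be the stabilizer in $\cG$ of $D_a,\dots,D_b$. Up to powers of $t$, all lattices on which $P$ will act lie between $t^mD_b$ and $t^{-m}D_b$ for a fixed large $m$. When we treat subgroups of $P$ as algebraic groups, we mean their images in $\GL(t^{-m}D_b/t^mD_b)$. The image of $P$ is closed, because it is a constructible subgroup. Indeed, in the isometry case the elements of $P$ are the products of a constant block diagonal element of $P$ and a Cayley transform $(1+y)(1-y)^{-1}$, where $y\in\frk$, $yD_b\subseteq D_a$ and $yD_a\subseteq tD_b$.

Let $X$ be the variety of chains of lattices $L=(L_a\subset\dots\subset L_n)$, with one dimensional quotients, such that
$$
L_j=D_j\ \ (a\le j\le b),\qquad tL_j\subseteq L_{h(j)}\ \ (j>b).
$$
For $j>b$ the quotient $L_j/L_{j-1}$ is an arbitrary line in $t^{-1}L_{h(j)}/L_{j-1}$. So $X$ is a tower of projective bundles, and it is irreducible of dimension $\sum_{j>b}(N-c_j)$. In the isometry case we also put $L_j=L_{n-j}^\perp$ for $0\le j<a$.

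Let $Y$ be the principal $B$--bundle over $X$ of pairs $(L,\phi)$, where $\phi:L_n/L_0\to V$ is a linear isomorphism that sends each $L_j/L_0$ to $V_j$, and preserves the forms in the isometry case. By \eqref{eqideal} we have a morphism
$$
\mu:Y\to\frn,\qquad \mu(L,\phi)=\phi\, t\,\phi^{-1}.
$$
We say that $\mu(L,\phi)$ \emph{corresponds} to $L$.

\begin{Lemma}\label{lemfibres}
The image of $\mu$ is the dense open set $\{x\in\frn\mid\dim\ker x=N\}$, and the nonempty fibres of $\mu$ are the $P$--orbits in $Y$.
\end{Lemma}

\begin{proof}
The set is open by \eqref{eqker}. It contains the image of $\mu$, because $L_n/L_0$ has $N$ generators over $R$. Let $x$ belong to it, and let $t$ act on $V$ as $x$. Choose a minimal free cover $\pi:M=R^N\to V$ and put $M_j=\pi^{-1}(V_j)$. Minimality means that $M_0\subseteq tM$.

In the linear case, an isomorphism $K\otimes_R M\to W$ taking $M_0$ to $D_0$ yields a point of $\mu^{-1}(x)$. Two such points give minimal free covers $L_n\to V$ and $L'_n\to V$, so there is an isomorphism $g:L_n\to L'_n$ compatible with them. It takes each $L_j$ to $L_j'$. Hence it lies in $P$ and carries the first point to the second.

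In the isometry case we use the following observation. Let $\Psi$ and $\Psi'$ be hermitian forms with $\Psi$ nondegenerate, and write $\Psi'(u,v)=\Psi((1+A)u,v)$. Then $A$ is self-adjoint. Suppose that $A\Lambda\subseteq t\Lambda$ for a lattice $\Lambda$. As $2$ is invertible, the binomial series $\gamma=(1+A)^{1/2}$ defines an automorphism of $\Lambda$, and
\begin{equation}\label{eqroot}
\Psi(\gamma u,\gamma v)=\Psi'(u,v),\qquad(\gamma-1)\Lambda\subseteq A\Lambda.
\end{equation}

Given two points of $\mu^{-1}(x)$, choose $g$ as above. For $u,v\in L_n$ both $\Phi(u,v)$ and $\Phi(gu,gv)$ have polar part $\sum_{m\ge0}(x^m\phi u,\phi v)t^{-m-1}$. So the operator $A$ comparing these forms satisfies $AL_n\subseteq L_n^\perp=L_0\subseteq tL_n$. By \eqref{eqroot}, $g\gamma^{-1}$ is an isometry that is still compatible with the covers. Thus the two points are $P$--conjugate.

It remains to show that $\mu^{-1}(x)$ is nonempty. Using a basis of $M$, choose a hermitian form $\Psi$ whose polar part on $M$ is $\sum_{m\ge0}(x^m\pi u,\pi v)t^{-m-1}$. Then $M^\perp\cap M=M_0\subseteq tM$. A vector of $M^\perp$ outside $tM$ would have an $R$--multiple in $M\setminus tM$, so $M^\perp=M_0$. Hence $\Psi$ is nondegenerate and $M_j^\perp=M_{n-j}$. In particular $M_b^\perp=M_a\supseteq tM_b$, so $\Psi$ takes values in $t^{-1}R$ on $M_b$.

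Lifts of $e_{a+1},\dots,e_b$ have Gram matrix $t^{-1}J_1$ modulo $R$. Their span therefore splits off $M_b$ orthogonally. The complement is self-dual, since $\dim M_b/M_a=b-a$, so it has a basis with Gram matrix $J_0$ modulo $t$. By \eqref{eqroot} we can change both bases by elements of $tM_b$ so that the Gram matrices are exactly $t^{-1}J_1$ and $J_0$. This gives an isometry $K\otimes_RM\to W$ taking $M_j$ to $D_j$ for $a\le j\le b$, and so a point of $\mu^{-1}(x)$.
\end{proof}

\begin{Prop}\label{propchains}
{\em (1)} The elements corresponding to the chains in a dense subset of $X$ are dense in $\frn$.\\
{\em (2)} $\cd(B;\frn)=\cd(P;X)$.\\
{\em (3)} If $x$ corresponds to $L$, then the centralizer $C_B(x)$ is the image of the stabilizer $P_L$ under a homomorphism with unipotent kernel.
\end{Prop}

\begin{proof}
The map $Y\to X$ is open and $\mu$ is dominant, which gives (1). Let $x=\mu(L,\phi)$. By Lemma \ref{lemfibres}, the $(P\times B)$--orbit of $(L,\phi)$ is the preimage both of $P\cdot L$ and of $B\cdot x$. Its codimension in $Y$ equals that of $P\cdot L$ in $X$. It also equals that of $B\cdot x$ in $\frn$ if $\dim\mu^{-1}(x)=\dim Y-\dim\frn$, which holds for $x$ in a dense open set. With (1) this proves (2).

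The homomorphism $P_L\to C_B(x)$, $g\mapsto\phi g\phi^{-1}$, is onto by Lemma \ref{lemfibres}. Its kernel acts trivially on $L_n/tL_n$, so it is unipotent.
\end{proof}

\section{Galleries and their stabilizers}\label{sectgalleries}

For a chamber $C$ and a letter $i$, let $\Aa_i(C)$ be the set of chambers $C'\ne C$ with $C'_l=C_l$ for all $l\not\equiv i$. This is an affine line: given a frame of $C$, its points are
\begin{equation}\label{eqline}
C'_i=C_{i-1}+k(v_{i+1}+\lambda v_i),\qquad\lambda\in k.
\end{equation}
A \emph{gallery} is a sequence of chambers $C^0,\dots,C^\ell$ with $C^0_j=D_j$ for $a\le j\le b$ and $C^q\in\Aa_{i_q}(C^{q-1})$ for $q\ge1$. The choice of $C^0$ is that of a complete flag in $t^{-1}D_a/D_b$. So the galleries form an irreducible variety $Z$ of dimension $\binom{N-b+a}{2}+\ell$.

Write $C(j)$ for the chamber reached after the letters of all columns up to $j$. Thus $C(b)=C^0$, and $C(j)=C(j-1)$ if $j$ is a record.

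\begin{Lemma}\label{lemgallery}
Setting $L_j=C(j)_j$ for $j>b$ defines an injective, dominant and $P$--equivariant morphism $Z\to X$.
\end{Lemma}

\begin{proof}
No letter of column $j$ is congruent to one of $h(j),\dots,j-1$. By induction, $C(j)_l=L_l$ for $h(j)\le l\le j$. Hence $L_{j-1}\subset L_j$ and $tL_j=C(j)_{j-N}\subseteq L_{h(j)}$, so $L\in X$. Equivariance is clear.

Suppose that $j$ is not a record. For each letter $l$ of column $j$, the lattices $C(j-1)_l$ and $C(j)_l$ are distinct hyperplanes of $C(j)_{l+1}$, so they span it. Induction on $l$ gives
\begin{equation}\label{eqpass}
C(j)_l=C(j-1)_{l-1}+L_j\qquad(j\le l\le h(j)+N).
\end{equation}
So a gallery is determined by $L$ and $C^0$. To recover $C^0$ from $L$, we claim that
\begin{equation}\label{eqfresh}
C(j)_{j+p}=L_j+C^0_{a+r_j+p}\qquad(0\le p\le N-r_j).
\end{equation}
This is clear for $j=b$. If $j$ is a record, it follows from the case $(j-1,p+1)$, since $r_j=r_{j-1}+1$. Otherwise $c_j\le r_j=r_{j-1}$, and it follows from \eqref{eqpass} and the case $(j-1,p)$.

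Taking $p=0$ in \eqref{eqfresh} gives $C^0_{a+r_j}\subseteq L_j\cap t^{-1}D_a$. Taking $p=N-r_j$ shows that both sides have codimension $N-r_j$ in $t^{-1}D_a=C^0_{a+N}$, so they are equal. As $r_j$ takes every value from $b-a$ to $r_n\ge N-1$, the chain $L$ determines $C^0$. This proves injectivity.

Finally, the records contribute $\binom{N-b+a}{2}$ to $\sum_{j>b}(N-c_j)$ and the other columns contribute $\ell$. So $\dim Z=\dim X$, and the morphism is dominant.
\end{proof}

On $t^{-1}D_a/D_b$ the group $P$ induces the general linear group, or the isometry group of $J_0$. By the Gram--Schmidt process in the second case, the $P$--orbit of $D$ is dense among the possible $C^0$. So from now on galleries start at $C^0=D$.

For a chamber $C$ put
$$
\fru_C=\{y\in\frk\mid yC_l\subseteq C_{l-1}\text{ for all }l\}.
$$
Given a frame of $C$, let $\delta_i(y)$ be the coefficient of $v_i$ in $yv_{i+1}$, for $y\in\fru_C$. If $C'\in\Aa_i(C)$ and $\delta_i'$ is the corresponding function on $\fru_{C'}$, then
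\begin{equation}\label{eqmeet}
\fru_C\cap\fru_{C'}=\ker\delta_i=\ker\delta'_i,
\end{equation}
because an operator on $C_{i+1}/C_{i-1}$ with image in two distinct lines is zero. Let $\chi_l$ be the character by which the stabilizer of $C$ acts on $C_l/C_{l-1}$. On the common stabilizer of $C$ and $C'$ the corresponding characters for $C'$ are
\begin{equation}\label{eqchar}
\chi'_l=\chi_{s_i(l)}.
\end{equation}

Consider an initial part $D=C^0,\dots,C^q=C$ of a gallery. Let $H\subseteq P$ be its stabilizer, let $H_u\subseteq H$ be the common kernel of the $\chi_l$, and let $\frh=\fru_{C^0}\cap\dots\cap\fru_{C^q}$. Then $H_u$ is the set of unipotent elements of $H$. By \eqref{eqchar} it consists of the elements $1+y$ in the linear case, and $(1+y)(1-y)^{-1}$ in the isometry case, with $y\in\frh$. We use primes for the same objects after a chamber $C'\in\Aa_i(C)$ has been appended.

\begin{Lemma}\label{lemstep}
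{\em (I)} If $\delta_i(\frh)\ne0$, then $H_u$ is transitive on $\Aa_i(C)$. For every $C'$ we have $\dim H'_u=\dim H_u-1$ and $H=H'H_u$.\\
{\em (R)} If $\delta_i(\frh)=0$, then $H_u'=H_u$. For all but at most one $C'$ we have $H'=\{g\in H\mid\chi_i(g)=\chi_{i+1}(g)\}$.
\end{Lemma}

\begin{proof}
In the coordinate \eqref{eqline}, $H$ acts by affine maps with linear part $\chi_i/\chi_{i+1}$. The element of $H_u$ given by $y$ translates by $\delta_i(y)$ or $2\delta_i(y)$. This proves (I). In case (R) the image of $H$ contains no nontrivial translation, by the Jordan decomposition. So the image is abelian and has a fixed point, and every other point has stabilizer $\ker(\chi_i/\chi_{i+1})$.
\end{proof}

We say that a statement holds for a \emph{general gallery} if it holds whenever each chamber is chosen outside a suitable finite set, which may depend on the earlier chambers. Such galleries are dense among those starting at $D$.

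\begin{Prop}\label{propcount}
Suppose that, for a general gallery, case {\em (I)} occurs at each inert letter and case {\em (R)} at each ramified letter. Let $e$ be the number of edges of the graph and $\rho$ the rank of their linear forms on $E$. Then
$$
\cd(B;\frn)=e-\rho,\qquad\cd(U;\frn)=\rk G-\dim E+e,
$$
and $\dim C_B(x)/C_U(x)=\dim E-\rho$ for $x$ in a dense subset of $\frn$.
\end{Prop}

\begin{proof}
Let $H^0$ be the stabilizer of $D$, with characters $\chi^0_l$. They map $H^0$ onto $(k^\times)^N$ in the linear case. In the isometry case the image is defined by the equations $\chi^0_l\chi^0_{l^*}=1$. Indeed, diagonal matrices satisfying these equations are isometries. Conversely, let $g\in H^0$ and let $m\equiv l^*$ be the unique index with $(u_l,u_m)\ne0$. Then $gu_m\in D_{l-1}^\perp$, so
$$
(u_l,u_m)=(gu_l,gu_m)=\chi^0_l(g)(u_l,gu_m)=\chi^0_l(g)\chi^0_m(g)(u_l,u_m).
$$
In both cases, therefore, $E$ is the space of rational cocharacters of the image.

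Follow a general gallery. By \eqref{eqchar} and Lemma \ref{lemstep}, we have $\chi_l=\chi^0_{w(l)}$ on $H$ at every stage. An inert letter lowers $\dim H_u$ by one and does not change the image of $H$ in $H^0/H^0_u$. A ramified letter $i$ keeps $H_u$ and imposes the equation $\chi^0_{w(i)}=\chi^0_{w(i+1)}$. For the stabilizer $H$ of the whole gallery we get
$$
\dim H^0-\dim H=(\ell-e)+\rho,\qquad\dim H/H_u=\dim E-\rho.
$$
By Lemma \ref{lemgallery} we have $H=P_L$ for the associated chain $L$, and the $P$--translates of these chains are dense in $X$. As $\dim X=\dim P/H^0+\ell$, the orbit $P\cdot L$ has codimension $e-\rho$. Proposition \ref{propchains} now gives the first and the last assertion. The remaining one follows from
$$
\dim B\cdot x-\dim U\cdot x=\rk G-\dim C_B(x)/C_U(x).\qedhere
$$
\end{proof}

\section{The general linear groups}\label{sectGL}

\begin{proof}[Proof of Theorem \ref{main}]
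We show by induction that at each stage of a general gallery, with last chamber $C$ and current permutation $w$:
\begin{enumerate}
\item[(i)] $D$ has a frame $(\tilde u_l)$ such that $v_l=\tilde u_{w(l)}$ is a frame of $C$;
\item[(ii)] $\frh=\fru_D\cap\fru_C$.
\end{enumerate}
This is clear at the start. Note that if (i) holds and $w(i)>w(i+1)$, then $\delta_i$ vanishes on $\fru_D\cap\fru_C$.

Suppose that the next letter $i$ is inert, so $w(i)<w(i+1)$. The $K$--linear map that sends $v_{i+1}$ to $v_i$, and kills $v_l$ for $l\not\equiv i+1$, lies in $\frh$. So case (I) occurs. By transitivity we may take for $C'$ the chamber with frame $(v_{s_i(l)})$. Then (i) holds for $C'$ with $w'=ws_i$.

Suppose that $i$ is ramified, so $w(i)>w(i+1)$. Then case (R) occurs. Replacing $\tilde u_{w(i)}$ by $\tilde u_{w(i)}+\lambda\tilde u_{w(i+1)}$ gives another frame of $D$, and replaces $v_i$ by $v_i+\lambda v_{i+1}$. As $\lambda$ runs through $k^\times$ we obtain all but one of the chambers $C'\in\Aa_i(C)$, and (i) holds for them with $w'=w$.

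In both cases $w'(i)>w'(i+1)$. So $\delta'_i$ vanishes on $\fru_D\cap\fru_{C'}$, which therefore lies in $\fru_C$ by \eqref{eqmeet}. Hence $\frh'=\fru_D\cap\fru_C\cap\fru_{C'}=\fru_D\cap\fru_{C'}$, and the induction is complete.

Proposition \ref{propcount} now applies, with $\dim E=N$ and $\rho=N-\kappa$. This proves (2). Part (1) follows, since $e-N+\kappa=0$ exactly for forests.
\end{proof}

\section{Representatives of general orbits}\label{sectrep}

We remain in the linear case and construct a set $\Sigma$ of matrix positions. Put $p_j=0$ if $j$ is a record and $p_j=N-c_j$ otherwise, so that the letters of column $j$ are the $j+p$ with $0\le p<p_j$. Start with the list $(m_0,\dots,m_{N-1})=(0,\dots,0)$, and do the following for $j=1,\dots,n$.
\begin{enumerate}
\item Put into $\Sigma$ the position $(m_{p_j},j)$, and the position $(m_p,j)$ for each ramified letter $j+p$ of column $j$. Omit positions with row index $0$.
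\item Delete the entry $m_{p_j}$ from the list and append $j$.
\end{enumerate}
Let $\frs$ be the span of the $e_{ij}$ with $(i,j)\in\Sigma$.

\begin{Prop}\label{proprep}
The space $\frs$ is contained in $\frn$ and has dimension $\cd(U;\frn)$, and $U\cdot\frs$ is dense in $\frn$. If $\Gamma(\frn)$ is a forest, then $\sum_{(i,j)\in\Sigma}e_{ij}$ lies in the dense $B$--orbit.
\end{Prop}

\begin{proof}
Carry the frame $(u_l)$ along a gallery by putting $v'_i=v_{i+1}+\lambda v_i$ and $v'_{i+1}=v_i$ at a letter $i$, with $\lambda$ as in \eqref{eqline}. The letters of column $j$ replace $v_j,\dots,v_{j+p_j}$ by
$$
f_j=v_{j+p_j}+\sum_{p<p_j}\lambda_pv_{j+p},\quad v_j,\ \dots,\ v_{j+p_j-1},
$$
where $\lambda_p$ is the parameter at the letter $j+p$. The vectors $f_1,\dots,f_n$ give a basis of $L_n/L_0$ adapted to the chain. Put $f_0=0$. By induction, just before column $j$ we have $tv_{j+p}=f_{m_p}$ modulo $L_0$ for $0\le p<N$. Hence
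$$
tf_j=f_{m_{p_j}}+\sum_{p<p_j}\lambda_pf_{m_p}\quad\text{modulo }L_0.
$$
The matrix so defined corresponds to $L$. Since the parameters are arbitrary, $\frs\subseteq\frn$.

By Lemma \ref{lemstep}(I), a general gallery is $P$--conjugate to one with parameter $0$ at every inert letter, and the matrix then lies in $\frs$. So $B\cdot\frs$ is dense, by Proposition \ref{propchains}(1) and Lemma \ref{lemgallery}. It equals $U\cdot\frs$, because $\frs$ is stable under the diagonal torus $T$. In particular $\dim\frs\ge\cd(U;\frn)=n-N+e$. On the other hand, before column $j$ the list begins with $N-r_{j-1}$ zeros. So the $N$ records contribute nothing to $\Sigma$, and $\dim\frs\le n-N+e$.

If $\Gamma(\frn)$ is a forest, the open $B$--orbit meets $\frs$, so it contains an $x\in\frs$ whose entries at all positions of $\Sigma$ are nonzero. By Proposition \ref{propcount} we have $\dim C_T(x)\le\kappa=N-e$, so $\dim T\cdot x\ge\dim\frs$. Thus the weights of $\frs$ are independent, and $T$ can scale all these entries to $1$.
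\end{proof}

\begin{Exmp}
For the first ideal in Example \ref{exnine}, the dense orbit contains
$$
e_{24}+e_{35}+e_{16}+e_{57}+e_{67}+e_{48}+e_{58}+e_{79}.
$$
\end{Exmp}

\section{The symplectic and orthogonal groups}\label{sectclassical}

We turn to the isometry case. Put $\omega(u,v)=(u,v)$ if $\varepsilon=-1$, and $\omega(u,v)=(u,tv)$ if $\varepsilon=1$. In both cases $\omega$ is an alternating form on $W$ with $\omega(tu,v)=-\omega(u,tv)$. The space $\frk$ consists of the $K$--linear maps $y$ for which $\omega(yu,v)$ is symmetric. A frame has \emph{type} $*$ if $\omega(v_l,v_m)\ne0$ exactly when $m=l^*$. The type of the frame $(u_l)$ of $D$ is the initial involution.

Let $C$ have a frame of type $*$. Write $l\prec m$ if $l<m$ and $m^*<l^*$. Setting $y(l,m)=\omega(yv_l,v_m)$ identifies $\fru_C$ with the space of arrays such that
\begin{equation}\label{eqarray}
\begin{gathered}
y(l,m)=y(m,l),\qquad y(l-N,m)=-y(l,m-N),\\
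y(l,m)=0\ \text{ unless }\ m^*\prec l.
\end{gathered}
\end{equation}
The function $\delta_i$ is a nonzero multiple of $y(i+1,i^*)$.

The \emph{arc} of a right end $l$ is the interval $[l^*,l]$. For right ends $l$ and $m$, the arc of $l$ lies strictly inside that of $m$ if and only if $l\prec m$, and the two arcs meet if and only if $l^*\prec m$. A right end is \emph{innermost} if its arc contains no other arc. Congruent right ends have nested arcs, so the innermost ones are pairwise incongruent.

Call a collection $\cS$ of nonempty sets of innermost right ends \emph{separated} if arcs belonging to different members of $\cS$ are disjoint. For each member $S$ of such a collection choose a vector $p_S=\sum_{l\in S}\lambda_lv_l$ with all $\lambda_l\ne0$, and define a linear function on $\fru_C$ by $q_S(y)=\omega(yp_S,p_S)$.

\begin{Lemma}\label{lemforms}
{\em (1)} Adding to $p_S$ a possibly infinite combination of vectors $v_l$ with $l$ a left end does not change $q_S$.\\
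{\em (2)} If $m^*\prec l$ and $l\not\equiv m$, then $y(l,m)$ is not in the span of the $q_S$.\\
{\em (3)} For a right end $l$, the function $y(l,l)$ is in the span of the $q_S$ if and only if $\{l\}\in\cS$.
\end{Lemma}

\begin{proof}
If $l$ is a left end and $y(l,m)\ne0$, then $m^*<l<l^*<m$. So $m$ is a right end that is not innermost. This gives (1).

By \eqref{eqarray}, the $y(l,l)$ with $l$ a right end are independent coordinates on $\fru_C$. The functions in (2) are nonzero, and no relation in \eqref{eqarray} links them to these coordinates. The members of $\cS$ are disjoint, and each consists of incongruent indices. So $\sum\alpha_Sq_S$ involves $y(l,l)$ exactly when $l$ lies in some $S$ with $\alpha_S\ne0$. This gives (2) and (3).
\end{proof}

\begin{Prop}\label{propclassical}
Consider any stage of a general gallery, with last chamber $C$, and let $*$ and $\cS$ be given by Definition \ref{defrule}. Then $\cS$ is separated, and $C$ has a frame of type $*$ such that, for a suitable choice of the $p_S$,
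\begin{equation}\label{eqinv}
\frh=\{y\in\fru_C\mid q_S(y)=0\text{ for all }S\in\cS\}.
\end{equation}
Case {\em (I)} occurs at the inert letters and case {\em (R)} at the ramified letters.
\end{Prop}

\begin{proof}
The statement holds at the start. Assume it for $C$, and let $i$ be the next letter. We go through the four cases of Definition \ref{defrule}, using $\frh'=\frh\cap\fru_{C'}$.

\smallskip\noindent
{\em Case} (a). Here $i\prec i+1$ and $i^*\not\equiv i+1$, so $\delta_i(\frh)\ne0$ by Lemma \ref{lemforms}(2). Thus (I) occurs, and we may take for $C'$ the chamber with frame $(v_{s(l)})$, where $s=s_i$. This frame has type $s\circ*\circ s$, and in it $p_S$ has support $s(S)$.

The only pairs whose order is reversed by $s$ are $\{m,m+1\}$ with $m\equiv i$. None of them is the pair of ends of an arc, so $s$ carries the old right ends to the new ones. We claim that $s(l)\prec's(m)$ implies $l\prec m$, where $\prec'$ is the new order. The hypothesis says that $s(l)<s(m)$ and $s(m^*)<s(l^*)$. If $l>m$, then $m\equiv i$ and $l=m+1$. So $m^*>l^*$ and $m^*\not\equiv i+1$, which gives $s(m^*)>s(l^*)$, a contradiction. Hence $l<m$. The same argument for the pair $(m^*,l^*)$ gives $m^*<l^*$, proving the claim.

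By the claim, no new inclusions or intersections of arcs appear, so the new collection is separated. Also $i\not\prec'i+1$, so $\delta'_i=0$ and $\fru_{C'}\subseteq\fru_C$ by \eqref{eqmeet}. This proves \eqref{eqinv} for $C'$.

\smallskip\noindent
{\em Case} (b). Here $i\not\prec i+1$, so $\delta_i=0$ and (R) occurs. We have $i^*\not\equiv i+1$ and $(i+1)^*\not\equiv i$, so $\sigma$ is well defined and injective. Let $l\equiv i$, so that $l^*<(l+1)^*$. If $l$ is a left end, then $l+1\le l^*<(l+1)^*$. If $(l+1)^*$ is a left end, then $l^*<(l+1)^*\le l$. So $\sigma$ sends left ends to left ends. Hence the enlarged set $S'$ consists of all right ends in $\bigcup_{r\ge0}\sigma^r(S)$.

We check that adding one right end $\sigma(m)$ to a set $S\ni m$ keeps the collection separated. The arcs $I$ of $m$ and $I'$ of $\sigma(m)$ are
$$
I=[l^*,l],\ \ I'=[(l+1)^*,l+1],\qquad\text{or}\qquad I=[l+1,(l+1)^*],\ \ I'=[l,l^*],
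$$
for some $l\equiv i$. In both cases $I'$ meets $I$ but does not contain it, and $I'\setminus I$ is a single end of $I'$, adjacent to $I$. An arc strictly inside $I'$ would be strictly inside $I$, so $\sigma(m)$ is innermost. An arc that is disjoint from $I$ and meets $I'$ would have the point of $I'\setminus I$ as an end. It would then equal $I'$, which is impossible. So the collection stays separated.

Since $i\not\equiv(i+1)^*$, there is a $z\in\frk$ with $z(i,(i+1)^*)=1$ whose only other nonzero entries are those forced by the first line of \eqref{eqarray}. It sends $v_m$ to a nonzero multiple of $v_{\sigma(m)}$ if $\sigma(m)$ is defined, and to $0$ otherwise. So $z$ preserves $C_m$ for $m\not\equiv i$, but does not preserve $C_i$. For all but finitely many $\lambda\in k$, the element
$$
g_\lambda=(1+\lambda z)(1-\lambda z)^{-1}
$$
lies in $\cG$ and fixes $C_m$ for $m\not\equiv i$. The rational map $\lambda\mapsto g_\lambda C_i$ to the projective line of $C_{i+1}/C_{i-1}$ is not constant. So a general $C'$ is $g_\lambda C$ for a general $\lambda$. Its frame $(g_\lambda v_m)$ has type $*$. Hence $\delta_i'=0$, and $\fru_{C'}=\fru_C$ by \eqref{eqmeet}.

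The coordinates of $p_S$ in the new frame are those of $g_\lambda^{-1}p_S$ in the old one. They are rational functions of $\lambda$, with Taylor expansion
$$
g_\lambda^{-1}p_S=p_S+2\sum_{r\ge1}(-\lambda)^rz^rp_S.
$$
As $\sigma$ is injective, $z^rp_S$ has support $\sigma^r(S)$. So for general $\lambda$ the right ends in the new support of $p_S$ form exactly the finite set $S'$. By Lemma \ref{lemforms}(1) we may discard the left ends. This proves \eqref{eqinv} for $C'$.

\smallskip\noindent
{\em Case} (c). Here $\delta_i$ is a multiple of $y(i+1,i+1-N)$, which vanishes by the first line of \eqref{eqarray}. So (R) occurs. A general $C'$ has a frame with
$$
v'_i=v_i+\lambda v_{i+1},\qquad v'_{i+1}=v_i-\lambda v_{i+1},\qquad\lambda\ne0,
$$
and $v'_l=v_l$ for $l\not\equiv i,i+1$. On the span of $v_i$ and $v_{i+1}$, the form $\omega(u,t^rv)$ vanishes for $r\ne1$. For $r=1$ it is symmetric, with hyperbolic basis $v_i,v_{i+1}$ and orthogonal basis $v_i',v'_{i+1}$. So the new frame has type $*\circ s_i$, which pairs $i$ with $i-N$ and $i+1$ with $i+1-N$. In particular $\delta_i'=0$ and $\fru_{C'}=\fru_C$.

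Every old or new arc with ends in the residue classes of $i$ and $i+1$ contains the old arc $I=[i+1-N,i]$, and the other arcs are unchanged. So $i$ is the only index in these classes that can occur in $\cS$, and innermost right ends in the other classes remain innermost. Suppose that $i\in S$. An unchanged arc inside $[i-N,i+1]$ would lie inside $I$. Hence the new arcs $[i-N,i]$ and $[i+1-N,i+1]$ contain no other arc. An unchanged arc disjoint from $I$ is disjoint from $[i-N,i+1]$. So the new collection is separated. Since $v_i=\frac12(v_i'+v'_{i+1})$, the new support of $p_S$ is $S\cup\{i+1\}$. The supports not containing $i$ do not change. This proves \eqref{eqinv} for $C'$.

\smallskip\noindent
{\em Case} (d). Here $\delta_i$ is a nonzero multiple of $y(i+1,i+1)$. By Lemma \ref{lemforms}(3), case (R) occurs if $\{i+1\}\in\cS$, and case (I) otherwise. Every $C'$ has a frame with $v_i'=v_{i+1}+\lambda v_i$, $v'_{i+1}=v_i$, and $v'_l=v_l$ for $l\not\equiv i,i+1$. As $\omega$ is alternating, this frame has type $*$.

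Every arc with an end congruent to $i$ or $i+1$ contains $[i,i+1]$, and so does every arc that meets $[i,i+1]$. Thus an innermost right end $l\ne i+1$ has arc disjoint from $[i,i+1]$, and it satisfies $v_l'=v_l$ and $y(l,i+1)=0$ on $\fru_C$. So the new collection is separated. Moreover, deleting the term in $v_{i+1}$ from $p_S$ does not change $q_S$ on $\ker\delta_i$. By \eqref{eqmeet},
$$
\fru_C\cap\fru_{C'}=\ker\delta_i=\{y\in\fru_{C'}\mid\omega(yv'_{i+1},v'_{i+1})=0\}.
$$
This proves \eqref{eqinv} for $C'$, with $p_{\{i+1\}}=v'_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainclassical}]
Proposition \ref{propclassical} verifies the hypothesis of Proposition \ref{propcount}, which gives (2). Part (1) is the case $e=\rho$.
\end{proof}

\begin{Rem}
The field does not enter the construction of the graph or of $E$. So $\cd(B;\frn)$ and $\cd(U;\frn)$ are the same in all characteristics for $\GL_n$, and in all characteristics other than $2$ for the symplectic and orthogonal groups.
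\end{Rem}

\end{document}
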